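\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\B}{\mathbb B}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cL}{\mathcal L}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Vol}{\operatorname{Vol}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title[Orbit counting and finite volume quotients]{Orbit counting and finite
volume quotients of domains with piecewise smooth boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of a theorem of Pu and Wang: if a bounded
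pseudoconvex domain with piecewise $C^2$-smooth boundary has a quotient of
finite K\"ahler--Einstein volume, then it is biholomorphic to a product of
balls. Jensen's formula provides an orbit which approaches all the faces of a
corner at the same rate. One rescaling then gives a Siegel domain, and an
explicit map shrinks the volume of the quotient unless that domain is a product
of balls. The proof uses neither Lie theory nor Kodama's realization theorem.
\end{abstract}

\maketitle

\section{Introduction}

A bounded domain with many automorphisms can often be recognized from a small
piece of its boundary. By the theorem of Wong and Rosay \cite{W77,R79}, only the
ball has an orbit accumulating at a strongly pseudoconvex point. When corners
are allowed, Pinchuk \cite{P82} showed that the homogeneous examples are the
products of balls, and Kodama \cite{K86} studied orbits accumulating at a single
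corner.

One may also assume that the domain has a small quotient. Frankel \cite{F89}
treated compact quotients of convex domains, and Kuai--Liu--Wu \cite{KLW}
extended his theorem to finite volume. Zimmer \cite{Z21} settled the finite
volume problem for pseudoconvex domains with $C^2$ boundary. After a first
result in $\C^2$ \cite{PW1}, Pu and Wang recently stated the following as the
main result of \cite{PW2}. Our purpose is to give it a direct proof.

\begin{thm}[{\cite[Theorem 1.1]{PW2}}]\label{main}
Suppose that $D\subset\C^n$, $n\ge2$, is a bounded pseudoconvex domain whose
boundary is piecewise $C^2$-smooth, and that a discrete subgroup $\Gamma$ of
$\Aut(D)$ acts freely, with $\Gamma\backslash D$ of finite volume for the
complete K\"ahler--Einstein metric. Then
\[
D\simeq\B^{n_1}\times\cdots\times\B^{n_k},\qquad n_1+\cdots+n_k=n.
\]
\end{thm}

We deduce it from a local statement. Good corners are defined in
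Section~\ref{sec:corner}.

\begin{thm}\label{local}
Suppose that a bounded pseudoconvex domain $D\subset\C^n$ has a good corner with
$k$ faces, and that $g$ is a complete $\Aut(D)$-invariant K\"ahler metric with
Ricci curvature bounded below. If $\Vol_g(\Gamma\backslash D)<\infty$ for a
discrete $\Gamma\le\Aut(D)$ acting freely, then $D$ is biholomorphic to a
product of $k$ balls.
\end{thm}

The argument of \cite{PW2} obtains an orbit accumulating at the corner from a
Liouville theorem, and applies Kodama's realization theorem to reach a Siegel
domain. It identifies that domain by means of the lattice lemma of \cite{KLW},
Vey's analysis of the graded Lie algebra of automorphisms \cite{Vey}, and a
classification result from \cite{K86}. We use none of these. Our proof has three
steps.
\begin{enumerate}
\item Let $R_t$ be the set of points near the corner at distance about $t$ from
\emph{every} face. Its volume is at least $ct^{-n}$, and it contains at most
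$Ct^{-n}$ points of any orbit. So it cannot escape to infinity in
$\Gamma\backslash D$.
\item Rescaling at points of $R_t$ turns $D$ into a Siegel domain. There is only
one scale, so Taylor's formula suffices.
\item If the Siegel domain is not a product of balls, an explicit diffeomorphism
commutes with a finite index subgroup of $\Gamma$ and at least halves the volume
form. This is impossible in finite volume.
\end{enumerate}
Beyond textbook facts, we need only Pinchuk's lemma that a good corner exists,
which is also the starting point of \cite{PW2}, and the gradient estimate for
harmonic functions. The count in (1) adapts the classical dimension argument of
Poincar\'e and Siegel \cite{S55}. Step (2) is the easiest case of Pinchuk's
scaling method, used at corners in \cite{P82,K86}. Step (3) begins with the
Remmert--Stein argument \cite{RS60}. All three are proved in full below.

\begin{rmk}\label{rmk:kodama}
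Step (1) also repairs a gap. As quoted in \cite[Theorem 2.3]{PW2}, the
realization theorem asserts that \emph{any} orbit accumulating at a good corner
with $k$ faces makes $D$ a Siegel domain over $\R_+^k$. In this generality it is
false. Consider
\[
\Omega=\{(u,w)\in\C^2:\ \rho_1=|w|^2-\Re u<0,\ \ \rho_2=-\Re w<0\},
\]
a domain which appears for a different purpose in Sukhov \cite{Su19}, and which
the Cayley map makes bounded. The origin is a good corner with $k=2$, and the
orbits of the automorphisms $(u,w)\mapsto(s^2u,sw)$, $s>0$, accumulate there.
The quoted statement would give $\Omega\simeq\D^2$. Then $\Omega$ would be
homogeneous. As $(1,1)$ is a strongly pseudoconvex boundary point, \cite{R79}
would give $\D^2\simeq\B^2$, which is absurd. On these orbits
$\rho_1/\rho_2\to0$, the behavior that the sets $R_t$ exclude.

The auxiliary Theorem 1.2 of \cite{PW2} is Theorem~\ref{local} without the
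assumptions of pseudoconvexity and a Ricci bound. Its proof rests on the quoted
statement, and we do not claim it here. Both assumptions hold in
Theorem~\ref{main}, which we obtain with no loss of generality.
\end{rmk}

The extreme values of $k$ recover \cite[Theorem 1.4]{PW2} and the
K\"ahler--Einstein case of \cite[Theorem 1.3]{Z21}.

\begin{cor}\label{cor}
In Theorem~\ref{main}, $D\simeq\D^n$ if all faces are Levi flat, and
$D\simeq\B^n$ if the boundary is $C^2$-smooth.
\end{cor}

Section~\ref{sec2} contains the preliminary results, ending with step (1).
Section~\ref{sec3} carries out steps (2) and (3) and proves the theorems.

\section{Preliminaries}\label{sec2}

\subsection{Notations}

\begin{enumerate}
\item $\D$ is the unit disk, $\lambda$ is Lebesgue measure, $J_f=\det f'$, and
$\cL_\rho(y)$ is the Levi form of $\rho$ at $y$. The positive constants $c,C$
may change from line to line. They never depend on the parameter $t$ or on the
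point $y$ below.
\item $\cU^d=\{(u,w)\in\C\times\C^{d-1}:\Re u>|w|^2\}$. The Cayley map is a
projective equivalence $\cU^d\simeq\B^d$, and all automorphisms of $\cU^d$ are
projective maps.
\item $K(z,x)$ is the Bergman kernel of $D$, and $K(z)=K(z,z)$. Recall that
$K(z)\le C\operatorname{dist}(z,\partial D)^{-2n}$ and that
$K(\gamma z)|J_\gamma(z)|^2=K(z)$ for $\gamma\in\Aut(D)$.
\end{enumerate}

Holomorphic functions on a K\"ahler manifold are harmonic, so the following
estimate applies to them.

\begin{lemma}[Cheng--Yau \cite{CY75}]\label{lem:CY}
Let $(X,g)$ be a complete Riemannian manifold with Ricci curvature bounded
below, and let $r>0$. There is a constant $C$ such that
$|\nabla h(x)|\le C\sup_{B_g(x,r)}|h|$ for every $x\in X$ and every harmonic
function $h$ on $B_g(x,r)$.
\end{lemma}

\subsection{Piecewise smooth boundary and good corners}\label{sec:corner}

The boundary of $D$ is \emph{piecewise $C^2$-smooth} if $D$ is defined, in a
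neighborhood of $\overline D$, by finitely many inequalities $\rho_j<0$ of class
$C^2$, and at each boundary point the $\rho_j$ which vanish have
$\R$-independent differentials.

A point $p\in\partial D$ is a \emph{good corner with $k$ faces} if there are
real $C^2$ functions $\rho_1,\dots,\rho_k$ on a neighborhood $U$ of $p$ which
satisfy the following conditions of \cite{K86}. Here
$T_y=\bigcap_j\ker\partial\rho_j(y)$.
\begin{enumerate}
\item[(C.1)] Every $\rho_j$ vanishes at $p$.
\item[(C.2)] $D\cap U=\{\rho_1<0,\dots,\rho_k<0\}$.
\item[(C.3)] $\partial\rho_1,\dots,\partial\rho_k$ are $\C$-independent at each
point of $U$.
\item[(C.4)] Every $\cL_{\rho_j}(p)$ is semipositive on $T_p$.
\item[(C.5)] $\rho=\sum_j\rho_j+A\sum_j\rho_j^2$ is strictly plurisubharmonic on
$U$ for some $A\ge0$.
\end{enumerate}

\begin{lemma}[Pinchuk \cite{P80,P82}]\label{lem:pinchuk}
A bounded pseudoconvex domain with piecewise $C^2$-smooth boundary has a good
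corner, whose functions $\rho_j$ are taken from the given defining system.
\end{lemma}

Let $D$ be pseudoconvex, and let $p'\in U$ be any point where all $\rho_j$
vanish. Then
\begin{equation}\label{eq:levi}
\cL_{\rho_j}(p')\ge0\quad\text{and}\quad
\sum_j\cL_{\rho_j}(p')=\cL_\rho(p')>0\qquad\text{on }T_{p'}.
\end{equation}
Indeed, by (C.3), $p'$ is a limit of boundary points at which only $\rho_j$
vanishes, and Levi's condition passes to the limit. The second assertion follows
from (C.5).

\subsection{Siegel domains}

Let $W\subset\C^{n_1-1}\times\cdots\times\C^{n_k-1}$ be a complex linear
subspace which projects onto each factor. We write Siegel domains over $\R_+^k$
in the form
\[
S_W=\{(u,w)\in\C^k\times W:\ r_j:=\Re u_j-|w_j|^2>0,\ \ 1\le j\le k\}.
\]
This is a convex, relatively closed subset of $\prod_j\cU^{n_j}$, and it is the
whole product when $W$ is the whole space. The linear map
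$\pi_j(u,w)=(u_j,w_j)$ sends $S_W$ onto $\cU^{n_j}$ with convex fibers.

\begin{lemma}\label{lem:RS}
$\Aut(S_W)$ has a subgroup of finite index whose elements $f$ satisfy
$\pi_j\circ f=f_j\circ\pi_j$, with $f_j\in\Aut(\cU^{n_j})$, for every $j$.
\end{lemma}

\begin{proof}
Let $E_j=\ker\pi_j\subset\C^k\times W$. For $f\in\Aut(S_W)$, let
$h_l:S_W\to\B^{n_l}$ be $\pi_l\circ f$ followed by the Cayley map. Fix $j$ and
$x\in S_W$. For $\Re\zeta>0$, let $x_\zeta$ be the point $x$ with $u_j$ replaced
by $|w_j|^2+\zeta$. There is a ball $B\subset E_j$ about $0$ such that
$x_\zeta+B\subset S_W$ for all these $\zeta$. The function
\[
\psi(\zeta)=\prod_{l=1}^k\bigl\|dh_l(x_\zeta)|_{E_j}\bigr\|
\]
is logarithmically subharmonic, and it is bounded by Cauchy's estimates.

Let $\zeta_\nu$ tend to a point of $i\R$. Along a subsequence, the maps
$h_l(x_{\zeta_\nu}+\cdot)$ converge to holomorphic maps
$B\to\overline{\B^{n_l}}$. Since $f(x_{\zeta_\nu})$ leaves every compact subset
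of $S_W$, one of the limits sends $0$ to the sphere, and so is constant. Thus
$\psi$ tends to $0$ at each point of $i\R$, and $\psi\equiv0$ by the
Phragm\'en--Lindel\"of principle.

It follows that the $k$ analytic sets $\{dh_l|_{E_j}=0\}$ cover $S_W$, so one of
them is all of $S_W$. In other words, $df(E_j)\subset E_{\tau(j)}$ everywhere,
for some index $\tau(j)$. The same holds for $f^{-1}$, and $E_j\subset E_l$ only
when $j=l$. Hence $\tau$ is a permutation, $df(E_j)=E_{\tau(j)}$, and
$f\mapsto\tau$ is a homomorphism. If $f$ is in its kernel, then $f$ and $f^{-1}$
descend through each $\pi_j$, because the fibers are connected.
\end{proof}

\subsection{Points at comparable distance from all faces}

For the rest of this section, $D$, $g$ and $\Gamma$ are as in
Theorem~\ref{local}, and $p$ is the good corner. Fix $\varepsilon>0$ so small
that the functions $\sigma_j=\rho+\varepsilon\rho_j$ are strictly
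plurisubharmonic near $p$. The matrix $(1+\varepsilon\delta_{ij})$ is
invertible, so $\bigcap_j\ker\partial\sigma_j(y)=T_y$ for $y$ near $p$. Let
\[
P_j^y(z)=2\sum_\alpha\frac{\partial\sigma_j}{\partial z_\alpha}(y)(z-y)_\alpha
+\sum_{\alpha,\beta}\frac{\partial^2\sigma_j}{\partial z_\alpha\partial z_\beta}(y)
(z-y)_\alpha(z-y)_\beta
\]
be the Levi polynomials, let $\Pi:\C^n\to T_p\simeq\C^{n-k}$ be the orthogonal
projection, and put $\Phi_y(z)=(P^y(z),\Pi(z-y))$. Then $\Phi_p'(p)$ is
invertible. Shrink $U$ to a small ball about $p$, so that $\sigma_j<0$ on
$D\cap U$, each $\Phi_y$ with $y\in U$ is injective on $U$, and, by Taylor's
formula,
\begin{equation}\label{eq:taylor}
\sigma_j(z)\ge\sigma_j(y)+\Re P_j^y(z)+c_0|z-y|^2\qquad(y,z\in U)
\end{equation}
with $c_0>0$. For a ball $V\Subset U$ about $p$, to be fixed in
Lemma~\ref{lem:disc}, and for small $t>0$, define
\[
R_t=\{y\in V:\ -2t<\rho_j(y)<-t\ \text{ for all }j\},\qquad
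\Lambda_{y,t}(z)=\Bigl(\frac{P^y(z)}t,\frac{\Pi(z-y)}{\sqrt t}\Bigr).
\]
If $y\in R_t$, then $\sigma_j(y)\ge-C_0t$ with $C_0=2(k+\varepsilon)$. So
\eqref{eq:taylor} gives
\begin{equation}\label{eq:sigma}
\Lambda_{y,t}(D\cap U)\subset
\Sigma:=\{(\zeta,w):\ \Re\zeta_j+c_0|w|^2<C_0\ \text{ for all }j\}.
\end{equation}

\begin{lemma}\label{lem:disc}
If $V$ is small enough, there are $q\in D$ and $\delta,C>0$ with the following
property. For all small $t$ and all $y\in R_t$, there is a polynomial map
$\varphi:\overline\D\to D$ with
\[
\varphi(0)=q,\qquad\varphi\Bigl(1-\frac t{4\delta}\Bigr)=y,\qquad
\int_0^{2\pi}\log K(\varphi(e^{i\theta}))\,d\theta\le C.
\]
\end{lemma}

\begin{proof}
By (C.3), there is a continuous vector field $v$ with
$\partial\rho_j(y)v(y)=-1$ for all $j$. Choose $C_1$, and then
$\delta\le1/(4C_1)$, so that for $y$ near $p$, $|s|\le3\delta$ and $a\in\C^n$
with $|a|\le1$, the point $y+sv(y)+s^2a$ stays in a fixed compact subset of $U$
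and
\[
\rho_j\bigl(y+sv(y)+s^2a\bigr)\le\rho_j(y)-2\Re s+C_1|s|^2 .
\]
Put $q=p+\delta v(p)$ and
\[
\varphi(\zeta)=y+sv(y)+s^2a,\qquad s=\delta(1-\zeta)-t/4,
\]
where $a$ is determined by $\varphi(0)=q$. Since $a\to0$ as $(y,t)\to(p,0)$, we
have $|a|\le1$ when $V$ and $t$ are small. On $\overline\D$ we have
$|1-\zeta|^2\le2\Re(1-\zeta)$, and therefore
\[
\rho_j(\varphi(\zeta))\le-\frac t2+\frac{C_1t^2}8
-(\delta-2C_1\delta^2)|1-\zeta|^2<-\frac\delta2|1-\zeta|^2 .
\]
Thus $\varphi(\zeta)\in D$ and
$\operatorname{dist}(\varphi(\zeta),\partial D)\ge c|1-\zeta|^2$. Hence
$K(\varphi(\zeta))\le C|1-\zeta|^{-4n}$, and the logarithm of this bound is
integrable on the circle.
\end{proof}

\begin{lemma}\label{lem:volume}
For small $t$, we have $\Vol_g(R_t)\ge ct^{-n}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:CY}, the coordinate functions of $D$ have bounded
$g$-gradient. So there is $r>0$ with $B_g(y,r)\subset U$ for all $y\in D\cap V$.
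On $\Sigma$ we have $|C_0+1-\zeta_j|\ge1+c_0|w|^2$, so the map
\[
\beta(\zeta,w)=\Bigl(\frac1{C_0+1-\zeta_1},\dots,\frac1{C_0+1-\zeta_k},
\frac w{C_0+1-\zeta_1}\Bigr)
\]
is bounded there. Also $J_\beta(0)\ne0$. Let $y\in R_t$. By \eqref{eq:sigma} and
Lemma~\ref{lem:CY}, the components of $\beta\circ\Lambda_{y,t}$ have
$g$-gradient at most $C$ at $y$. Hadamard's inequality gives
\[
\det(g_{i\bar j}(y))\ge c\,|J_{\beta\circ\Lambda_{y,t}}(y)|^2
\ge c\,t^{-2k-(n-k)}=c\,t^{-n-k}.
\]
Finally $\lambda(R_t)\ge ct^k$, because $\rho_1,\dots,\rho_k$ are part of a real
coordinate system at $p$.
\end{proof}

\subsection{Orbit counting and finite volume}

The next estimate is the key point. Its constant does not depend on the orbit.

\begin{lemma}\label{lem:count}
For small $t$, every $\Gamma$-orbit has at most $Ct^{-n}$ points in $R_t$.
\end{lemma}

\begin{proof}
Consider the unit vectors $e_x=K(\cdot,x)/\sqrt{K(x)}$ of $L^2(D)$, and put
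$b(z,x)=|e_x(z)|^2/K(z)$. The function $b$ is symmetric and
$\Aut(D)$-invariant. It equals $1$ on the diagonal. Elsewhere it is less than
$1$ by the Cauchy--Schwarz inequality, since affine functions separate points.

Let $q$ be as in Lemma~\ref{lem:disc}. As $\Gamma$ acts freely and properly
discontinuously, some Euclidean ball $B$ about $q$ has pairwise disjoint
translates. By the mean value inequality, for all $z\in D$,
\[
\sum_{\gamma\in\Gamma}b(z,\gamma q)
=\sum_{\gamma\in\Gamma}\frac{|e_z(\gamma q)J_\gamma(q)|^2}{K(q)}
\le C\sum_{\gamma\in\Gamma}\int_{\gamma B}|e_z|^2\,d\lambda\le C.
\]
By dominated convergence, we can fix an integer $m\ge1$ with
$\sum_{\gamma\ne1}b(q,\gamma q)^m\le\frac12$.

Suppose that $\gamma_1y,\dots,\gamma_Ny$ are distinct points of $R_t$, where
$N>d^n$ for some integer $d\ge1$. It suffices to show that $d\le C/t$. Vanishing
to order $d$ at a point imposes at most $d^n$ linear conditions. So there are
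$a_i\in\C$, not all zero, such that
\[
F=\sum_{i=1}^Na_i\,(e_{\gamma_i^{-1}q})^{2m}
\]
vanishes to order at least $d$ at $y$. After scaling and renumbering,
$|a_i|\le|a_1|=1$. The two bounds on sums of $b$ show that $|F|/K^m$ is at most
$C$ on $D$, and at least $\frac12$ at $\gamma_1^{-1}q$. Therefore
$f=(F\circ\gamma_1^{-1})\,(J_{\gamma_1^{-1}})^{2m}$ satisfies
\[
|f|\le CK^m,\qquad|f(q)|\ge\tfrac12K(q)^m,
\]
and $f$ vanishes to order at least $d$ at $\gamma_1y\in R_t$. Let $\varphi$ be
the disk of Lemma~\ref{lem:disc} through $\gamma_1y$. Jensen's formula for
$f\circ\varphi$ gives
\[
d\cdot\frac t{4\delta}\le-d\log\Bigl(1-\frac t{4\delta}\Bigr)
\le\frac1{2\pi}\int_0^{2\pi}\log|f(\varphi(e^{i\theta}))|\,d\theta-\log|f(q)|
\le C.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:orbit}
There is a compact set $Q\subset D$ such that $\Gamma Q$ meets $R_t$ for all
small $t$.
\end{proposition}

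\begin{proof}
Given $\eta>0$, choose a compact $Q$ whose image in $\Gamma\backslash D$ has
complement of volume less than $\eta$. If $R_t$ misses $\Gamma Q$, it projects
into that complement, with multiplicity at most $Ct^{-n}$ by
Lemma~\ref{lem:count}. With Lemma~\ref{lem:volume} we get
$ct^{-n}\le\Vol_g(R_t)\le C\eta\,t^{-n}$. So it suffices to take $\eta<c/C$.
\end{proof}

\section{Proofs of the main theorems}\label{sec3}

Two lemmas remain. The first produces the Siegel domain, and the second
identifies it.

\begin{lemma}\label{lem:scale}
In the setting of Theorem~\ref{local}, $D$ is biholomorphic to a domain
$S_W\subset\C^k\times W$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:orbit}, there are $t_\nu\to0$, $x_\nu\in Q$ and
$\gamma_\nu\in\Gamma$ with $y_\nu=\gamma_\nu x_\nu\in R_{t_\nu}$. Passing to a
subsequence, assume that $x_\nu\to x\in D$, $y_\nu\to p'\in U$,
$\rho_j(y_\nu)/t_\nu\to-a_j<0$, and $\gamma_\nu\to\gamma:D\to\overline D$
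locally uniformly. Near $x$, the plurisubharmonic function $\rho\circ\gamma$ is
nonpositive and vanishes at $x$, so it is zero. By (C.5), $\gamma$ is constant
near $x$. Hence $\gamma\equiv p'$.

Write $\Lambda_\nu=\Lambda_{y_\nu,t_\nu}|_U$. The inverses $\Phi_{y_\nu}^{-1}$
converge to $\Phi_{p'}^{-1}$ on a fixed neighborhood of $0$. In particular,
$\Lambda_\nu^{-1}$ is defined on any given compact subset of $\C^n$ for large
$\nu$. The derivative of $\Phi_y^{-1}$ at $0$ maps $\{\zeta=0\}$ onto $T_y$, so
the linear part of $\rho_j\circ\Phi_y^{-1}$ does not involve $w$. By Taylor's
formula,
\begin{equation}\label{eq:limit}
t_\nu^{-1}\rho_j\circ\Lambda_\nu^{-1}(\zeta,w)\longrightarrow
\tilde\rho_j:=-a_j+\Re\bigl(\ell_j(\zeta)+h_j(w)\bigr)+H_j(w)
\end{equation}
locally uniformly on $\C^n$. Here the $\ell_j$ are complex linear forms,
independent by (C.3), the $h_j$ are holomorphic quadratic forms, and $H_j$ is
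$\cL_{\rho_j}(p')$ on $T_{p'}\simeq\C^{n-k}$. By \eqref{eq:levi}, we can write
$H_j(w)=|L_jw|^2$ with surjective linear maps $L_j:\C^{n-k}\to\C^{n_j-1}$, and
$(L_1,\dots,L_k)$ is injective. Let $W$ be its image. The coordinates
$u_j=a_j-\ell_j(\zeta)-h_j(w)$ and $w_j=L_jw$ identify
$S=\{\tilde\rho_1<0,\dots,\tilde\rho_k<0\}$ with $S_W$. In particular $S$ is
connected, and it is the interior of
$\{\tilde\rho_1\le0,\dots,\tilde\rho_k\le0\}$.

On each compact subset of $D$, the maps $F_\nu=\Lambda_\nu\circ\gamma_\nu$ are
eventually defined. They take values in $\Sigma$, and $F_\nu(x_\nu)=0$. Their
$\zeta$-components lie in a half-plane, so they are locally bounded, and then so
are their $w$-components. By \eqref{eq:limit}, the inverses
$G_\nu=\gamma_\nu^{-1}\circ\Lambda_\nu^{-1}$ are eventually defined on each
compact subset of $S$. Along a subsequence, $F_\nu\to F:D\to\C^n$ with
$\tilde\rho_j\circ F\le0$, and $G_\nu\to G:S\to\overline D$.

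Since $F(x)=0\in S$, we have $G\circ F=\mathrm{id}$ near $x$. By Hurwitz's
theorem, $J_F$ and $J_G$ have no zeros. Thus $F$ is open, and $F(D)\subset S$.
By Rouch\'e's theorem, every value of $G$ is a value of $G_\nu$ for large $\nu$,
so $G(S)\subset D$. Passing to the limit, $F$ and $G$ are mutually inverse.
\end{proof}

\begin{lemma}\label{lem:split}
Let $\mu$ be a smooth positive $\Aut(S_W)$-invariant volume form. If
$\Gamma\le\Aut(S_W)$ acts freely and properly discontinuously, and
$\mu(\Gamma\backslash S_W)<\infty$, then $S_W=\prod_j\cU^{n_j}$.
\end{lemma}

\begin{proof}
Passing to finite index, assume that $\Gamma$ lies in the subgroup of
Lemma~\ref{lem:RS}. Call a tuple $(\ell_1,\dots,\ell_k)$ of complex linear forms
a \emph{relation} if $\sum_j\ell_j(w_j)=0$ on $W$. Let $I$ be the set of $j$
such that $\ell_j\ne0$ in some relation. We must show that $I$ is empty. Define
$\Psi:S_W\to S_W$ by
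\[
u_j\longmapsto u_j+r_j\qquad(j\in I),
\]
leaving all other coordinates unchanged. This diffeomorphism doubles $r_j$ for
$j\in I$, and its real Jacobian is $2^{|I|}$.

We first show that $\Psi$ commutes with each $f\in\Gamma$. Fix $j\in I$ and a
relation with $\ell_j\ne0$, and write $f_l=(\alpha_l,\beta_l)$. Differentiating
$\sum_l\ell_l(\beta_l(u_l,w_l))=0$ shows that $\ell_j\circ\beta_j$ is
independent of $u_j$. It is not constant, since $f_j$ is onto. Let $\chi$ be the
denominator of the projective map $f_j$, an affine function with no zero on
$\cU^{n_j}$. If $\chi$ involved $u_j$, letting $u_j\to+\infty$ would show that
$\ell_j\circ\beta_j$ is constant. So $\chi$ is an affine function of $w_j$ with
no zero on $\C^{n_j-1}$. Hence $\chi$ is constant and $f_j$ is affine.

The polynomial $r_j\circ f_j$ has degree at most two and vanishes on the quadric
$\{r_j=0\}$, so it equals $\kappa r_j$ for a real constant $\kappa$. Comparing
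the terms in $u_j$ gives $\partial f_j/\partial u_j=(\kappa,0)$. Therefore
\[
f_j(u_j+r_j,w_j)=f_j(u_j,w_j)+(r_j\circ f_j,0),
\]
which says that $f\circ\Psi=\Psi\circ f$.

Now write $\mu=\phi\,d\lambda$. For $a\in W$ and $s\in\R^k$, the automorphisms
\[
(u_j,w_j)_j\longmapsto
\bigl(u_j+2\langle w_j,a_j\rangle+|a_j|^2+is_j,\ w_j+a_j\bigr)_j
\]
have Jacobian $1$ and act transitively on each level set of
$r=(r_1,\dots,r_k)$. So $\phi$ depends only on $r$. Let $\Theta$ replace
$(u_j,w_j)$ by $(2u_j,\sqrt2\,w_j)$ for $j\in I$ and fix the other coordinates.
Relations involve only indices in $I$, so $\Theta$ preserves $W$ and is an
automorphism of $S_W$. Its real Jacobian is at least $4^{|I|}$, and
$r\circ\Theta=r\circ\Psi$. Hence
\[
\phi\circ\Psi=\phi\circ\Theta\le4^{-|I|}\phi,\qquad\text{so}\qquad
\Psi^*\mu\le2^{-|I|}\mu .
\]
As $\Psi$ descends to a diffeomorphism of $M=\Gamma\backslash S_W$, we obtain
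$\mu(M)\le2^{-|I|}\mu(M)$. Since $0<\mu(M)<\infty$, the set $I$ is empty.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{local}]
Lemma~\ref{lem:scale} gives a biholomorphism $D\simeq S_W$. Use it to carry
$\Gamma$ and the volume form of $g$ to $S_W$. Lemma~\ref{lem:split} then gives
$D\simeq\prod_{j=1}^k\cU^{n_j}\simeq\prod_{j=1}^k\B^{n_j}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{lem:pinchuk}, $D$ has a good corner. Its complete
K\"ahler--Einstein metric \cite{CY80,MY83} has constant Ricci curvature, and is
$\Aut(D)$-invariant because it is unique. So Theorem~\ref{local} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
If the faces are Levi flat, every $\cL_{\rho_j}(p)$ vanishes on $T_p$ at the
corner given by Lemma~\ref{lem:pinchuk}. Then \eqref{eq:levi} forces $T_p=0$,
that is, $k=n$. If the boundary is $C^2$-smooth, a boundary point farthest from
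the origin is strongly pseudoconvex, and so is a good corner with $k=1$. In both
cases apply Theorem~\ref{local}.
\end{proof}

\end{document}
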